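\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title{Globally optimal stretching foliations in higher dimensions:\\
a sharp trade-off between stretching and bending}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The foliations which globally maximize and minimize the stretching of a planar map
follow its Cauchy--Green eigenvectors, as shown by Balasuriya and Bollt. In three or
more dimensions, the locally optimal hyperplanes need not be tangent to any foliation.
In this paper, we study the global problem for foliations by hypersurfaces in every
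dimension. The integral of the local optimum remains the optimal value, but it is not
attained when the optimal hyperplanes are nonintegrable. Our main result determines
how closely it can then be approached: if the relevant Cauchy--Green eigenvalue is
simple, the best foliations with total bending at most $E$ miss it by an amount of
order exactly $1/E$. The lower bound is explicit in terms of helicity and allows
singular foliations. The upper bound is achieved by smooth foliations with no
singularities. It follows from a sharp approximation theorem: every smooth hyperplane
field is within $L^2$-distance $O(\eps)$ of a foliation whose unit normal has gradient
$O(1/\eps)$ in $L^2$. The results are illustrated on a helical shear flow.
\end{abstract}

\noindent{\bf Keywords}: {\it finite-time flow, Cauchy--Green tensor, helicity,
foliation, total bending}

\noindent{\bf Mathematics Subject Classification}: {\it 37C60, 53C12, 57R30, 49Q20}

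\paragraph{Highlights}
\begin{enumerate}
\item Extends globally optimal stretching from planar curves to hypersurfaces in any
dimension;
\item Proves matching upper and lower bounds, of order $1/E$, on the stretching lost
under a bending budget $E$;
\item Shows that allowing singularities does not improve this order;
\item Gives the sharp rate for approximating a nonintegrable hyperplane field, such as
a contact structure, by foliations.
\end{enumerate}

%%%%%%%%%%%%%%%%
\section{Introduction}

How a finite-time flow stretches material surfaces governs where it mixes and where it
stays coherent. The local question is answered by the Cauchy--Green tensor, whose
eigenvectors give the orientations of greatest and least stretching. Balasuriya and
Bollt \cite{bb} posed a global question for planar maps: which foliation optimizes the
stretching of its leaves, integrated over the domain? They proved that the optimal
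foliations are tangent to the eigenvector fields. This rests on the fact that every
smooth line field has integral curves, so the pointwise optimum can be realized
everywhere at once.

A field of planes in three dimensions has no such property. The obstruction is well
known in the theory of Lagrangian coherent structures
\cite{farazmand,blazevski,oettinger}. In particular, Blazevski and Haller
\cite{blazevski} showed that a surface normal to an eigenvector field must lie in the
zero set of that field's helicity. Variational computations of surface families
adapted to a three-dimensional vector field appear in \cite{li,syed}. In another
direction, Alberti's theorem \cite{alberti} and its descendants \cite{ggh,amm} show
that an integrability constraint can be evaded outside a set of small measure, at the
price of fine oscillations. We know of no earlier result which says how much stretching
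a foliation must lose when its oscillation is limited.

In this paper, we determine the order of this loss. Oscillation is measured by the
total bending, that is, the Dirichlet energy of the unit normal \cite{wiegmink}. When
the relevant eigenvalue is simple, there are just two possibilities. Either the optimal
hyperplanes are integrable and nothing is lost, as in the plane, or the loss under a
bending budget $E$ is of order exactly $1/E$.

The lower bound is an integration by parts, and the main work lies in the upper bound.
Its qualitative ingredients are borrowed. Fragmentation of holonomy and perturbation
into general position come from the work of Mather and Thurston
\cite{thurston74,thurston76}; see Freedman \cite{freedman} for flat connections which
imitate curved ones. Retraction to a skeleton comes from Federer and Fleming \cite{ff},
and pushing a singular set out of an open domain from Phillips and Gromov
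\cite{gromov}. Arrays of screw dislocations are the standard way to accommodate twist
in layered media \cite{renn}. What is new here is a construction in which the error and
the bending both have optimal order, with no logarithmic loss.

In Section~\ref{sec:opt}, we formulate the problem and state the main theorems. In
Section~\ref{sec:puncture}, we describe the local model which absorbs nonintegrability
at punctures. Section~\ref{sec:removal} extends this model to a whole domain and removes
its singularities. Section~\ref{sec:examples} gives two explicit examples. The proofs
are in the appendices.

%%%%%%%%%%%%%%%%
\section{Globally optimizing stretching in $n$ dimensions}
\label{sec:opt}

Let $\Omega\subset\R^n$, $n\ge3$, be bounded and open, with points denoted by $y$.
`Smooth' means $\mathrm C^\infty$.

\begin{hypothesis}[Smoothness of $F$]
The map $F$ is smooth from a neighborhood of $\overline\Omega$ to $\R^n$, and
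$J:=|\det\nabla F|>0$.
\end{hypothesis}

For example, $F$ may be a finite-time flow map or a finite composition of
diffeomorphisms. Let $C=(\nabla F)^\top\nabla F$ be the Cauchy--Green tensor, with
eigenvalues $\sigma_1^2\ge\dots\ge\sigma_n^2$, where $\sigma_i>0$. The area of a
hypersurface element with unit normal $N$ is multiplied by the {\em local stretching}
\begin{equation}
\Lambda(y,N)=J\,\big(N\cdot C^{-1}N\big)^{1/2}.
\label{eq:local}
\end{equation}
For $n=2$, this formula gives the length stretching used in \cite{bb}. Its largest and
smallest values are $\Lambda^+=J/\sigma_n$ and $\Lambda^-=J/\sigma_1$. Throughout,
$+$ refers to maximizing and $-$ to minimizing, and each statement holds for either
sign.

\begin{definition}[Optimal normals and their twist]
Define the gaps $g^+=\sigma_n^{-2}-\sigma_{n-1}^{-2}$ and
$g^-=\sigma_2^{-2}-\sigma_1^{-2}$, and let $\Omega^\pm=\{y\in\Omega:g^\pm>0\}$. On
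these sets, let $\nu^+$ and $\nu^-$ be unit eigenvectors of $C$ for $\sigma_n^2$ and
$\sigma_1^2$ respectively. Identifying vectors with $1$-forms, the {\em twist} is the
$3$-form
\[
H^\pm:=\nu^\pm\wedge d\nu^\pm .
\]
\end{definition}

The fields $\nu^\pm$ are smooth up to sign, and $H^\pm$ does not depend on the sign.
No orientability is assumed. We use Euclidean norms on forms, so that for $n=3$,
$|H^\pm|=|\nu^\pm\cdot\mathrm{curl}\,\nu^\pm|$ is the magnitude of the helicity. By
Frobenius' theorem, $\nu^\pm$ is normal to a foliation exactly when $H^\pm\equiv0$.

\begin{definition}[Restricted and regular foliations]
A {\em restricted foliation} $f$ is a foliation of $\Omega\setminus S$ by
hypersurfaces, with unit normal $N_f$ of class $\mathrm C^1$ up to sign. Here $S$ may
be any relatively closed set of zero $(n-1)$-dimensional Hausdorff measure. The
foliation is {\em regular} if it is smooth and $S$ is empty.
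\end{definition}

In the plane, restricted foliations would include the punctured foliations of
\cite{bb}.

\begin{definition}[Global stretching, bending and deficit]
The {\em global stretching} and {\em total bending} of $f$ are
\[
\Sigma_f=\int_{\Omega\setminus S}\Lambda(y,N_f)\,dy,\qquad
B_f=\int_{\Omega\setminus S}|\nabla N_f|^2\,dy .
\]
With $\Sigma^\pm=\int_\Omega\Lambda^\pm\,dy$, the {\em deficit} under the budget $E$ is
\[
D^\pm(E)=\inf\big\{|\Sigma_f-\Sigma^\pm|:\ f\text{ regular},\ B_f\le E\big\}.
\]
The same infimum over restricted foliations is $D^\pm_{\rm res}(E)\le D^\pm(E)$.
\end{definition}

We first compare stretching with alignment. Put $\kappa^\pm=J\sigma_ng^\pm/2$ and
$\kappa_*=\max_{\overline\Omega}J\sigma_1/(2\sigma_n^2)$.

\begin{lemma}[Misalignment]
\label{lem:angle}
If $y\in\Omega^\pm$ and $\vartheta$ is the angle between $N$ and $\nu^\pm(y)$, then
\[
\kappa^\pm\sin^2\vartheta\le|\Lambda(y,N)-\Lambda^\pm(y)|\le\kappa_*\sin^2\vartheta .
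\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:values}.
\end{proof}

\begin{theorem}[Optimal values]
\label{thm:values}
Over regular foliations, and also over restricted ones, $\sup\Sigma_f=\Sigma^+$ and
$\inf\Sigma_f=\Sigma^-$. If $H^\pm\not\equiv0$ on $\Omega^\pm$, no restricted foliation
attains $\Sigma^\pm$. If $g^\pm>0$ on $\overline\Omega$ and $H^\pm\equiv0$, exactly one
regular foliation attains $\Sigma^\pm$, and its bending is finite.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:values}.
\end{proof}

Theorem~\ref{thm:values} is a soft statement, in the spirit of \cite{alberti,ggh}. Our
main result makes it quantitative.

\begin{theorem}[Sharp stretching--bending law]
\label{thm:main}
\mbox{}
\begin{itemize}
\item[(a)] With no assumption on the eigenvalues,
\[
\liminf_{E\to\infty}E\,D^\pm_{\rm res}(E)\ \ge\
\frac12\left(\int_{\Omega^\pm}\sqrt{\kappa^\pm}\,|H^\pm|\,dy\right)^2 .
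\]
\item[(b)] If $g^\pm>0$ on $\overline\Omega$, then
$\limsup_{E\to\infty}E\,D^\pm(E)<\infty$.
\end{itemize}
In particular, if $g^\pm>0$ on $\overline\Omega$ and $H^\pm\not\equiv0$, there are
$c_1,c_2>0$ such that, for all large $E$,
\[
\frac{c_1}{E}\le D^\pm_{\rm res}(E)\le D^\pm(E)\le\frac{c_2}{E}.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\begin{corollary}[Penalized optimization]
\label{cor:penalty}
Suppose $g^\pm>0$ on $\overline\Omega$. As $\alpha\downarrow0$, the infimum of
$|\Sigma_f-\Sigma^\pm|+\alpha B_f$ over regular foliations is $O(\alpha)$ if
$H^\pm\equiv0$, and is of order exactly $\sqrt\alpha$ otherwise.
\end{corollary}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

The two halves of Theorem~\ref{thm:main} come from the following statements, which do
not involve $F$. In both, $\vartheta_f$ is the angle between $N_f$ and $\nu$.

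\begin{lemma}[Twist forces bending]
\label{lem:lower}
Let $\nu$ be a smooth unit field, defined up to sign on an open set $O\subset\Omega$,
and let $\kappa>0$ be continuous on $O$. Let $\zeta$ be a smooth $3$-form with compact
support in $O$ and $|\zeta|\le\sqrt\kappa$. There is a constant $c_\zeta$ such that every
restricted foliation of finite bending satisfies
\[
\left|\int_O\langle\nu\wedge d\nu,\zeta\rangle\,dy\right|
\le\big(\sqrt{2B_f}+c_\zeta\big)\left(\int_O\kappa\sin^2\vartheta_f\,dy\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\begin{theorem}[Approximation of hyperplane fields by foliations]
\label{thm:approx}
Let $\nu$ be a smooth unit field, defined up to sign on a neighborhood of
$\overline\Omega$. There is a constant $c$ such that, for every sufficiently small
$\delta>0$, some regular foliation satisfies
\[
\int_\Omega\sin^2\vartheta_f\,dy\le c\,\delta\qquad\text{and}\qquad B_f\le c/\delta .
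\]
\end{theorem}

\begin{proof}
See Appendix~\ref{app:approx}, which uses the lemmas of the next two sections.
\end{proof}

\begin{remark}[Sharpness]
Lemma~\ref{lem:lower} with $\kappa=1$ shows that the orders in
Theorem~\ref{thm:approx} are optimal for every field that is nonintegrable somewhere
in $\Omega$.
\end{remark}

\begin{remark}[Lagrangian coherent structures]
The normal repulsion of a surface element \cite{haller} equals $J/\Lambda$. Thus
$\nu^-$ and $\nu^+$ are the normals of the repelling and attracting structures of
\cite{blazevski}. The gap condition in Theorem~\ref{thm:main}(b) is of the kind imposed
in \cite{blazevski,oettinger}, where points with repeated eigenvalues are excluded.
\end{remark}

%%%%%%%%%%%%%%%%
\section{Behavior near punctures}
\label{sec:puncture}

Write $y=(x,z)\in\R^k\times\R$, with $k=n-1$. A hyperplane field transverse to the
$z$-axis is the kernel of $dz-A$, where $A=\sum_iA_i(x,z)\,dx_i$. We call $A$ a
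{\em connection}, and call it {\em flat} if the hyperplane field is integrable.
{\em Transport} along a path $x(t)$ means solving $\dot z=\sum_iA_i(x,z)\dot x_i$.
Pulling back an integrable form gives an integrable form. We write $a\lesssim b$ if
$a\le cb$ for a constant independent of the small parameters $\delta$ and $\eps$, and
$a\asymp b$ if also $b\lesssim a$.

The following consideration motivates the construction. Transport around a square of
side $\eps$ displaces heights by $O(\eps^2)$. A flat connection can reproduce a nonzero
displacement only if the square is punctured. The obvious model is a helicoid, with
slope $\eps^2/\varrho$ at distance $\varrho$ from the puncture. Its squared slope has
an integral of order $\eps^4\log(1/\eps)$ over $\eps^2<\varrho<\eps$, which is too large
by a logarithm. We instead factor the displacement into two diffeomorphisms, each
supported on a union of short intervals, and give each its own puncture. Such a
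diffeomorphism can be shrunk by conjugation as the puncture is approached, which is
impossible for a translation.

The model is stated in rescaled coordinates $(s,t,Z)\in[0,1]^2\times\R$. The punctures
are $p_1=(\frac12,\frac13)$ and $p_2=(\frac12,\frac23)$, and $r$ is the distance from
$(s,t)$ to the nearer one.

\begin{lemma}[Punctured square]
\label{lem:square}
There are absolute constants $\eta,c>0$ with the following property. Let $a(t,Z)$ be
smooth on $[0,1]\times\R$, with $\|a\|_{\mathrm C^3}\le\eta$ and $a=0$ for
$|Z|\ge Z_0$. Then there is a smooth flat connection $b$ over
$[0,1]^2\setminus\{p_1,p_2\}$, vanishing for $|Z|\ge Z_0+2$, such that
\begin{itemize}
\item[(a)] the tangential part of $b$ is $a\,dt$ on the edge $s=1$, and is zero on the
other three edges;
\item[(b)] $|b|\le c$, and $\int_I|\nabla b(s,t,Z)|^2\,dZ\le c/r$ for every interval
$I$ of unit length.
\end{itemize}
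\end{lemma}

\begin{proof}
See Appendix~\ref{app:square}.
\end{proof}

The slope is therefore bounded up to the punctures, and the bending is finite because
$1/r$ is integrable over the square.

%%%%%%%%%%%%%%%%
\section{Removal of singularities}
\label{sec:removal}

Placing the model in every square of a grid of mesh $\eps\asymp\sqrt\delta$ creates
many singularities. What makes them removable is that they lie above a small subset of
the base. Fix a bounded open set $U\subset\R^k$.

\begin{definition}[Thin set]
A compact set $\Gamma\subset\overline U$, depending on $\delta$, is {\em thin} if its
$\delta$-neighborhood in $\R^k$ has volume $\lesssim\delta$.
\end{definition}

A bounded piece of a hyperplane is thin, and so is a set of $O(1/\delta)$ points in
$\R^2$. By a covering argument, the $c\delta$-neighborhood of a thin set also has volume
$\lesssim\delta$ for any fixed $c$.

\begin{lemma}[Flattening outside a thin set]
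\label{lem:flat}
Let $A$ be a smooth connection with compact support in $\R^k\times\R$, $k\ge2$. For
small $\delta$, there are a thin set $\Gamma$ and a smooth flat connection $A'$ over
$U\setminus\Gamma$ such that
\[
|A'|\lesssim1,\qquad\int|A'-A|^2\lesssim\delta,\qquad\int|\nabla A'|^2\lesssim1/\delta,
\]
the integrals being over $(U\setminus\Gamma)\times\R$. Moreover, $A'=0$ for $|z|\ge h$,
with $h$ independent of $\delta$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:flat}.
\end{proof}

\begin{lemma}[Pushing out a thin set]
\label{lem:push}
Let $\Gamma$ be thin and let $h>0$ be fixed. Let $A''$ be a smooth flat connection over
$U\setminus\Gamma$, with $|A''|\lesssim1$, $\int|\nabla A''|^2\lesssim1/\delta$, and
$A''=0$ for $z\ge h$. Then there is a smooth integrable $1$-form $\omega$ on all of
$U\times(-h,h)$ such that $|\omega|\asymp1$ and $\int|\nabla\omega|^2\lesssim1/\delta$,
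and $\omega=dz-A''$ outside a set of volume $\lesssim\delta$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:push}.
\end{proof}

Geometrically, the leaves near $\Gamma\times\R$ are drawn out into long fingers, which
carry the singularities out of the domain. These two lemmas prove
Theorem~\ref{thm:approx} when the hyperplanes are transverse to one fixed direction.
In Appendix~\ref{app:approx}, a piecewise affine change of coordinates reduces the
general case to this one.

%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec:examples}

\subsection{Planar maps}

Let $F(y)=(G(y_1,y_2),y_3)$, where $G$ is area-preserving, and suppose that
$\overline\Omega$ avoids the points at which $G$ is isotropic. Then $\nu^\pm$ are
horizontal and independent of $y_3$, so $H^\pm\equiv0$. The optimal leaves are vertical
cylinders over the optimal curves of \cite{bb}, and $D^\pm(E)=0$ for large $E$.

\subsection{Helical shear flow}

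The flow $\dot y=(\sin y_3,\cos y_3,0)$ is the ABC flow \cite{dombre} with two
coefficients set to zero. Its map over a time $a>0$ is
\[
F(y)=(y_1+a\sin y_3,\ y_2+a\cos y_3,\ y_3).
\]
Thus $\nabla F=I+a\,\tau\otimes e_3$, where $\tau=(\cos y_3,-\sin y_3,0)$. The singular
values are $\sigma,1,1/\sigma$, where $\sigma>1$ solves $\sigma-1/\sigma=a$, and
\[
\nu^+=\frac{\sigma\tau-e_3}{\sqrt{1+\sigma^2}},\qquad
\nu^-=\frac{\tau+\sigma e_3}{\sqrt{1+\sigma^2}}.
\]
Since $\mathrm{curl}\,\tau=\tau$, we have $|H^+|=\sigma^2/(1+\sigma^2)$ and
$|H^-|=1/(1+\sigma^2)$. Also $\kappa^+=a/2$ and $\kappa^-=a/(2\sigma^2)$. Hence, on any
nonempty $\Omega$ and for any $a>0$, neither $\Sigma^+=\sigma|\Omega|$ nor
$\Sigma^-=|\Omega|/\sigma$ is attained. Both deficits are of order $1/E$, with
\[
\liminf_{E\to\infty}E\,D^+(E)\ge\frac{a\sigma^4|\Omega|^2}{4(1+\sigma^2)^2},\qquad
\liminf_{E\to\infty}E\,D^-(E)\ge\frac{a|\Omega|^2}{4\sigma^2(1+\sigma^2)^2}.
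\]
Appending unchanged coordinates gives an example in every dimension $n\ge3$. The order
$1/E$ persists for smooth maps which are $\mathrm C^2$-close to $F$ on
$\overline\Omega$, since the gaps and twists remain nonzero.

%%%%%%%%%%%%%%%%
\section{Concluding remarks}

We have shown that the optimal values of global stretching keep their planar form in
every dimension, whereas optimal foliations may cease to exist. When they do not exist
and the relevant eigenvalue is simple, the loss is inversely proportional to the
bending allowed, whether or not singularities are admitted. For a computation that
penalizes bending with a small weight $\alpha$, Corollary~\ref{cor:penalty} identifies
the signature of nonzero helicity: the optimal penalized cost is of order
$\sqrt\alpha$ rather than $O(\alpha)$.

Three questions are left open. Our upper bound requires the gap to be positive on
$\overline\Omega$, although Theorem~\ref{thm:values} and the lower bound also cover
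eigenvalue crossings. We have determined the order of $D^\pm(E)$, but not whether
$E\,D^\pm(E)$ has a limit. Finally, we have not treated leaves of codimension greater
than one.

%%%%%%%%%%%%%%%%
\appendix

\section{Proofs of Lemma~\ref{lem:angle} and Theorem~\ref{thm:values}}
\label{app:values}

Expanding $N$ in an eigenbasis of $C$ in (\ref{eq:local}) gives
\[
J^2g^\pm\sin^2\vartheta\le|\Lambda^2-(\Lambda^\pm)^2|\le J^2\sigma_n^{-2}\sin^2\vartheta .
\]
Dividing by $\Lambda+\Lambda^\pm\in[2J/\sigma_1,2J/\sigma_n]$ proves
Lemma~\ref{lem:angle}.

Clearly $\Sigma^-\le\Sigma_f\le\Sigma^+$. Fix $\eta>0$. By uniform continuity and
Vitali's covering theorem, there are finitely many disjoint closed balls in $\Omega$,
covering all but a volume $\eta$, and unit vectors $N_j$ with
$|\Lambda(y,N_j)-\Lambda^\pm(y)|\le\eta$ on the $j$th ball. On that ball, with center
$y^j$, use the map
\[
y\mapsto y^j+R_j(|y-y^j|)(y-y^j).
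\]
Here $R_j$ is a smooth path of rotations, equal to the identity near the boundary
radius, and equal to a fixed rotation taking $e_n$ to $N_j$ inside a narrow outer shell.
Choose the shells to have total volume at most $\eta$. Extended by the identity, these
maps form a diffeomorphism of $\R^n$. It sends the hyperplanes $y_n=\text{const}$ to a
regular foliation whose normal is $N_j$ on the $j$th inner ball. Thus
$|\Sigma_f-\Sigma^\pm|=O(\eta)$.

If $\Sigma_f=\Sigma^\pm$, Lemma~\ref{lem:angle} forces $N_f$ to be parallel to $\nu^\pm$
on $\Omega^\pm\setminus S$. There $H^\pm=N_f\wedge dN_f=0$, and by density $H^\pm\equiv0$.
The same argument gives uniqueness. Conversely, if $g^\pm>0$ on $\overline\Omega$ and
$H^\pm\equiv0$, Frobenius' theorem gives a regular foliation normal to $\nu^\pm$. Its
bending is finite because $\nu^\pm$ is smooth near $\overline\Omega$.

%%%%%%%%
\section{Proofs of Lemma~\ref{lem:lower}, Theorem~\ref{thm:main} and
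Corollary~\ref{cor:penalty}}
\label{app:lower}

Write $N=N_f$ and put $w=(N\cdot\nu)N-\nu$, so that $|w|=\sin\vartheta_f$. Since
$N\cdot\partial_lN=0$,
\[
\big|(\partial_lN\cdot\nu)N+(N\cdot\nu)\partial_lN\big|^2
\le|\partial_lN|^2(\sin^2\vartheta_f+\cos^2\vartheta_f).
\]
The remaining term in $\partial_lw$ is minus the projection of $\partial_l\nu$ onto
$N^\perp$. Hence $|\nabla w|\le|\nabla N|+|\nabla\nu|$. Also $|dw|\le\sqrt2\,|\nabla w|$.

The form $\nu+w$ is a multiple of $N$, so $(\nu+w)\wedge d(\nu+w)=0$. Expanding, and
using $d(\nu\wedge w)=w\wedge d\nu-\nu\wedge dw$, gives
\begin{equation}
\nu\wedge d\nu=d(\nu\wedge w)-2\,w\wedge d\nu-w\wedge dw\qquad\text{on }O\setminus S.
\label{eq:identity}
\end{equation}
Each term, and $\nu\wedge w$ itself, is independent of the local signs of $N$ and $\nu$.

Pair (\ref{eq:identity}) with $\zeta$ and integrate. Almost every line parallel to a
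coordinate axis misses $S$, and $\nabla(\nu\wedge w)$ is square integrable on the
support of $\zeta$. We may therefore integrate the first term by parts. Since $\kappa$
is bounded below on that support, the first two terms contribute at most a constant
times $\|\sqrt\kappa\,w\|_{L^2}$. The third contributes at most
\[
\int_{\mathrm{supp}\,\zeta}\sqrt\kappa\,|w|\,|dw|
\le\sqrt2\,\|\sqrt\kappa\,w\|_{L^2}
\Big(\sqrt{B_f}+\|\nabla\nu\|_{L^2(\mathrm{supp}\,\zeta)}\Big).
\]
This proves Lemma~\ref{lem:lower}.

Take $O=\Omega^\pm$, $\nu=\nu^\pm$ and $\kappa=\kappa^\pm$. Since $\Lambda-\Lambda^\pm$
has one sign, Lemmas~\ref{lem:angle} and \ref{lem:lower} give
\begin{equation}
|\Sigma_f-\Sigma^\pm|\ge
\frac{\big(\int\langle H^\pm,\zeta\rangle\big)^2}{\big(\sqrt{2B_f}+c_\zeta\big)^2}.
\label{eq:lower}
\end{equation}
Use $B_f\le E$, multiply by $E$, and let $E\to\infty$. The supremum of
$\int\langle H^\pm,\zeta\rangle$ over admissible $\zeta$ is
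$\int\sqrt{\kappa^\pm}|H^\pm|$, which proves Theorem~\ref{thm:main}(a). For (b), apply
Theorem~\ref{thm:approx} to $\nu^\pm$ with $\delta=c/E$. Lemma~\ref{lem:angle} then gives
$D^\pm(E)\le\kappa_*c^2/E$.

For Corollary~\ref{cor:penalty}, the case $H^\pm\equiv0$ follows from
Theorem~\ref{thm:values}. Otherwise, (\ref{eq:lower}) gives
$|\Sigma_f-\Sigma^\pm|\ge c'/(1+B_f)$ for some $c'>0$, and
$c'/(1+B_f)+\alpha B_f\ge2\sqrt{c'\alpha}-\alpha$. The matching upper bound follows
from Theorem~\ref{thm:approx} with $\delta=\sqrt\alpha$.

%%%%%%%%
\section{Proof of Lemma~\ref{lem:square}}
\label{app:square}

All constants in this appendix are absolute, and $\eta$ is taken sufficiently small.

\paragraph{Fragmenting the transport.}
Let $T_t:\R\to\R$ be transport by $a\,dt$ from $0$ to $t$. Then $T_t(Z)-Z$ is $O(\eta)$
in $\mathrm C^3([0,1]\times\R)$. Fix a smooth $1$-periodic function $\lambda_0$, equal
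to $1$ within distance $1/8$ of $\mathcal C_1=\Z$, and equal to $0$ within distance
$1/8$ of $\mathcal C_2=\Z+\frac12$. Put
\[
\varphi_1=\id+\lambda_0\,(T_1-\id),\qquad\varphi_2=T_1\circ\varphi_1^{-1}.
\]
Both are diffeomorphisms, $O(\eta)$-close to the identity in $\mathrm C^3$, and equal to
the identity for $|Z|\ge Z_0$. Moreover, $\varphi_j$ fixes every point at distance at
least $2/5$ from $\mathcal C_j$. This is immediate for $j=1$. For $j=2$ it holds because
$\varphi_1=T_1$ on $[m-\frac18,m+\frac18]$ for each integer $m$, and the image of this
interval contains $[m-\frac1{10},m+\frac1{10}]$.

Let $(r_j,\theta_j)$ be polar coordinates about $p_j$, with $\theta_j\in(-\pi,\pi]$ and
$\theta_j=0$ pointing towards the edge $s=1$. Fix a smooth nondecreasing function
$\tau(\theta)$, equal to $0$ for $\theta\le-1/5$ and to $1$ for $\theta\ge1/5$. Define
\[
\varphi_j^\theta=\id+\tau(\theta)(\varphi_j-\id),\qquad
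Y_j(\theta,\cdot)=(\partial_\theta\varphi_j^\theta)\circ(\varphi_j^\theta)^{-1},\qquad
b^0=\sum_{j=1}^2Y_j(\theta_j,Z)\,d\theta_j .
\]
The wedges $|\theta_j|\le1/5$ are disjoint in the square, and meet its boundary only in
the interior of the edge $s=1$. So, locally, $dZ-b^0$ involves only two variables, and
$b^0$ is flat. Its transport up that edge is $\varphi_2\circ\varphi_1=T_1$.

\paragraph{Shrinking near the punctures.}
The discs $r_j<1/10$ are disjoint, and each misses the other puncture's wedge. Fix a
smooth function $0<\lambda(r)\le1$ with $\lambda=r$ for $r\le1/20$ and $\lambda=1$ for
$r\ge1/12$. Fix also a smooth $\chi$, supported in $(-\frac12,\frac12)$ and equal to $1$
on $[-0.45,0.45]$. Over the $j$th disc, for each $m\in\mathcal C_j$ with
$|m|\le Z_0+1$, put $\xi=(Z-m)/\lambda(r_j)$ and
\[
b^1=\lambda'(r_j)\,\xi\,\chi(\xi)\,dr_j+\lambda(r_j)\,Y_j(\theta_j,m+\xi)\,d\theta_j
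\qquad\text{for }|\xi|\le\tfrac12 .
\]
Set $b^1=0$ elsewhere over the disc. This is smooth for $r_j>0$ and agrees with $b^0$
for $r_j\ge1/12$. We set $b^1=b^0$ outside the discs.

Where $|\xi|<0.45$,
\[
dZ-b^1=\lambda\,\big(d\xi-Y_j(\theta_j,m+\xi)\,d\theta_j\big),
\]
which is a multiple of a form in two variables. Where $|\xi|>0.4$, the $Y_j$ term
vanishes and $dZ-b^1$ involves only $(r_j,Z)$. Hence $b^1$ is flat.

For $r_j\le1/20$, we have $|b^1|\lesssim1$ and $|\nabla b^1|\lesssim1/r_j$, and $b^1$ is
supported in the intervals $|Z-m|\le r_j/2$. Elsewhere $b^1$ is bounded in
$\mathrm C^1$. This gives (b) for $b^1$.

\paragraph{Matching the boundary.}
Let $T_t^0$ be transport by $b^0$ up the edge $s=1$, and put
$G_t=T_t\circ(T^0_t)^{-1}$. Then $G_0=G_1=\id$. Also $G_t(Z)-Z$ is $O(\eta)$ in
$\mathrm C^2$ and vanishes for $|Z|\ge Z_0$. Let $b$ be the image of $b^1$ under the
diffeomorphism
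\[
(s,t,Z)\mapsto\big(s,\ t,\ Z+\chi_1(s)(G_t(Z)-Z)\big),
\]
where $\chi_1$ is a fixed smooth function with $\chi_1=0$ for $s\le3/4$ and
$\chi_1(1)=1$. This map is the identity over the discs and over the three edges
$s=0$, $t=0$ and $t=1$. Over the fourth edge it sends the curves $t\mapsto T^0_t(Z)$ to
the curves $t\mapsto T_t(Z)$. Thus (a) holds, while flatness, (b) and the vanishing for
$|Z|\ge Z_0+2$ are preserved.

%%%%%%%%
\section{Proof of Lemma~\ref{lem:flat}}
\label{app:flat}

Put $\eps=\sqrt{\delta/K}$, where $K\ge1$ is a constant fixed below. Let $A=0$ for
$|z|\ge h_0$, and put $h=h_0+1$. We construct the connection over the two-dimensional
faces of the grid $\eps\Z^k$, and then pull it back by a map onto those faces.

\paragraph{The faces.}
Let $Q$ be a closed two-dimensional face, parametrized by
$x=x^0+\eps(se_i+te_j)$ with $(s,t)\in[0,1]^2$. Connections over $Q$ have only $dx_i$
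and $dx_j$ components. Let $T(x,\cdot)$ be transport by $A$ from $x^0$ to $x$, first in
the direction $e_j$ and then in the direction $e_i$. The change of coordinate
$z=T(x,u)$ and its inverse have derivatives of each order bounded uniformly in $Q$ and
$\eps$.

In the coordinate $u$, the connection $A$ over $Q$ is $\tilde a(x,u)\,dx_j$, with
$\tilde a=0$ on the edge $s=0$. Thus $\tilde a$ and its derivatives in $x_j$ and $u$ are
$O(\eps)$. Put $u=\delta Z$ and $a(t,Z)=(\eps/\delta)\,\tilde a|_{s=1}$. Then
$\|a\|_{\mathrm C^3}\le c_A\eps^2/\delta=c_A/K$, with $c_A$ depending only on $A$. Fix
$K$ so that $c_A/K\le\eta$.

Lemma~\ref{lem:square}, with $Z_0=h_0/\delta$, now gives $b=b_s\,ds+b_t\,dt$. In the
original coordinates this is a flat connection $A_Q$ over the twice punctured face. It
has the same tangential part as $A$ on every edge, and vanishes for $|z|\ge h$. Over
$Q$,
\[
w_Q:=A_Q-A=\partial_uT\,\big[K\eps\,(b_s\,dx_i+b_t\,dx_j)-\tilde a\,dx_j\big].
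\]
Let $\partial_l^A=\partial_{x_l}+A_l\partial_z$ for $l=i,j$. In the coordinates $(x,u)$
these fields are $\partial_{x_i}$ and $\partial_{x_j}+\tilde a\,\partial_u$. Writing
$\beta=1+|\nabla_{(s,t,Z)}b|$ and using $\tilde a=O(\eps)$, we obtain
\begin{equation}
|w_Q|\lesssim\eps,\qquad|\partial_l^Aw_Q|\lesssim\beta,\qquad
|\partial_zw_Q|\lesssim\frac\beta\eps,\qquad\int_{-h}^h\beta^2\,dz\lesssim\frac1r .
\label{eq:face}
\end{equation}
The last bound sums Lemma~\ref{lem:square}(b) over $O(1/\delta)$ unit intervals in $Z$,
with $dz\asymp\delta\,dZ$.

\paragraph{The map onto the faces.}
Work in the coordinates $X=x/\eps$. Let $m_l$ be a nearest point of $\Z+\frac12$ to
$X_l$, and put $q_l=|X_l-m_l|$. Let $R(X)$ be the third smallest of $q_1,\dots,q_k$; if
$k=2$, put $R=1/2$. The set $\{R\le\varrho\}$ has volume $\lesssim\varrho^3$ in each
unit cube. In particular, $R^{-2}$ is integrable there.

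For $k\ge3$, $R$ is comparable to the distance from $\{R=0\}$. The complement of any
closed set carries a smooth function comparable to the distance from the set, whose
$j$th derivatives are $O(\mathrm{dist}^{1-j})$ \cite[Ch.~VI, Theorem~2]{stein}. A small
multiple of this function is a function $\mu$ with
\[
R\lesssim\mu\le R/2,\qquad|\nabla\mu|\le1,\qquad|\nabla^2\mu|\lesssim1/R .
\]
Extended by zero, $\mu$ is $1$-Lipschitz. For $k=2$, take $\mu=1/4$.

Fix a smooth nondecreasing $\Theta$ with $\Theta(t)=t$ for $|t|\le1/4$ and
$\Theta(t)=\pm1/2$ for $\pm t\ge1$. On $\{R>0\}$, define $\pi=(\pi_1,\dots,\pi_k)$ by
\[
\pi_l(X)=m_l+\Theta\big((X_l-m_l)/\mu(X)\big).
\]
Where $q_l>\mu$, the function $\pi_l$ is a locally constant integer. This includes
integer values of $X_l$, where both choices of $m_l$ agree. At most two indices have
$q_l\le\mu$. Hence $\pi$ is smooth, and each point has a neighborhood which is mapped
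into one closed two-dimensional face. Moreover,
\begin{equation}
|\pi(X)-X|\lesssim1,\qquad|\nabla\pi|\lesssim1/R,\qquad|\nabla^2\pi|\lesssim1/R^2 .
\label{eq:pi}
\end{equation}

Let $r(X)$ now denote the distance from $\pi(X)$ to the nearest puncture of any face.
We claim that, on each unit cube,
\begin{equation}
\int R^{-2}r^{-1}\,dX\lesssim1 .
\label{eq:weight}
\end{equation}
Only the region $r<1/4$ needs attention. There $\pi(X)$ is interior to the face
containing the nearest puncture, with directions $i,j$, say. Thus $q_i,q_j<\mu$, and $R$
is determined by the other coordinates. Let $\xi=(X_i-m_i,X_j-m_j)$, and let $p$ be the
offset of the puncture from the center of the face, so that $|p|=1/6$. The choice of
$\Theta$ gives $r\gtrsim|\xi-\mu p|/\mu$. With the other coordinates fixed,
$\xi\mapsto\xi'=\xi-\mu p$ is bi-Lipschitz with constants $5/6$ and $7/6$. The integral
in $\xi$ is therefore
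\[
\lesssim R^{-1}\int_{|\xi'|\lesssim R}|\xi'|^{-1}\,d\xi'\lesssim1 .
\]
Integrating in the other coordinates, and summing over the boundedly many punctures
involved, proves (\ref{eq:weight}).

The set $\{r=0\}$ lies in the sets $\{\xi=\mu p\}$. Its $K\eps$-neighborhood lies in the
sets $\{|\xi-\mu p|\le2K\eps\}$, which have volume $\lesssim\eps^2$ per unit cube. The
$K\eps$-neighborhood of $\{R\le\eps\}$ has volume $\lesssim\eps^3$ per unit cube. Since a
length $K\eps$ in $X$ is a length $\delta$ in $x$, the compact set
\[
\Gamma=\{x\in\overline U:\ R(x/\eps)\le\eps\ \text{ or }\ r(x/\eps)=0\}
\]
is thin.

\paragraph{The pull-back.}
Let $P(x,x',\cdot)$ be transport by $A$ along the segment from $x$ to $x'$. For
$|x-x'|\le1$ it has bounded derivatives of each order, and $P_z\asymp1$. Put
\[
\Pi(x)=\eps\,\pi(x/\eps),\qquad\widehat\Pi(x,z)=\big(\Pi(x),P(x,\Pi(x),z)\big).
\]
Near any $x\in U\setminus\Gamma$, choose a face $Q$ containing the local image of $\Pi$,
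and define $A'$ by
\[
\widehat\Pi^*(dz-A_Q)=P_z\,(dz-A').
\]
If two faces can be chosen, the local image lies in their intersection, where both
connections have the tangential part of $A$. So $A'$ is well defined, smooth and flat.
It vanishes for $|z|\ge h$.

At $x'=x$ we have $P=z$, $P_z=1$ and $P_{x'}=-P_x=A(x,z)$. Consequently, the smooth
functions
\[
\mathcal E_1=-P_x/P_z-A(x,z),\qquad\mathcal E_2=\big(A(x',P)-P_{x'}\big)/P_z
\]
vanish at $x'=x$, and are $O(\eps)$ at $x'=\Pi(x)$. Evaluating them there, direct
substitution gives
\begin{align}
\widehat\Pi^*(dz-A)&=P_z\big(dz-A-\mathcal E_1\cdot dx-\mathcal E_2\cdot d\Pi\big),
\label{eq:pullA}\\
A'-A&=\mathcal E_1\cdot dx+\big(\mathcal E_2+w_Q\circ\widehat\Pi/P_z\big)\cdot d\Pi .
\label{eq:diff}
\end{align}
Outside $\Gamma$ we have $R>\eps$. By (\ref{eq:pi}), $|\nabla\Pi|\lesssim1/R$ and
$|\nabla^2\Pi|\lesssim1/(\eps R^2)$, so the form (\ref{eq:pullA}) is bounded. Any function
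$w$ on $Q\times\R$ satisfies $dw=\sum_l\partial_l^Aw\,dx_l+\partial_zw\,(dz-A)$. Applying
this to the components of $w_Q$ and using (\ref{eq:face}),
\[
|\nabla(w_Q\circ\widehat\Pi)|\lesssim\beta/R+\beta/\eps\lesssim\beta/\eps ,
\]
where $\beta$ is evaluated at $\widehat\Pi(x,z)$. Now (\ref{eq:diff}) yields
\[
|A'-A|\lesssim\frac\eps R\le1,\qquad
|\nabla(A'-A)|\lesssim\frac1{R^2}+\frac\beta{\eps R}\lesssim\frac\beta{\eps R}.
\]
Square these bounds and integrate over $|z|\le h$, using (\ref{eq:face}) and
$P_z\asymp1$. Then integrate over the $O(\eps^{-k})$ grid cubes meeting $U$, using
(\ref{eq:weight}) and the integrability of $R^{-2}$. We obtain
$\int|A'-A|^2\lesssim\eps^2$ and $\int|\nabla A'|^2\lesssim\eps^{-2}$, as required.

%%%%%%%%
\section{Proof of Lemma~\ref{lem:push}}
\label{app:push}

\paragraph{A steep step.}
For any $L,\delta>0$ there is a smooth nondecreasing function $\gamma$ with
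\begin{equation}
\gamma=0\text{ on }(-\infty,0],\qquad\gamma=L\text{ on }[\delta,\infty),\qquad
\left|\Big(\frac1{1+\gamma'}\Big)'\right|\le\frac c\delta ,
\label{eq:step}
\end{equation}
where $c$ is absolute. Indeed, fix a smooth $0\le\psi\le1$, supported in $[0,1]$ and
equal to $1$ on an interval, and prescribe $1/(1+\gamma'(t))=1-\theta\psi(t/\delta)$. As
$\theta$ runs through $[0,1)$, the height $\int\gamma'$ increases continuously from $0$
to $\infty$. Some $\theta$ therefore gives height $L$.

\paragraph{A hypersurface enclosing $\Gamma$.}
Fix a smooth compactly supported $\phi_0\ge0$ whose integer translates sum to $1$. Let
$\phi(x)$ be the sum of those functions $\phi_0(x/\delta-j)$, $j\in\Z^k$, whose supports
meet $\Gamma$. Then $\phi=1$ near $\Gamma$, and the support of $\phi$ has volume
$\lesssim\delta$.

On each closed cube of the grid $\delta\Z^k$, $\phi$ is a rescaled translate of one of
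finitely many smooth functions, and this finite list depends only on $\phi_0$. By Sard's
theorem, the functions have a common regular value $c_*\in(0,1)$. By compactness, there
is a fixed $0<c_0<\min(c_*,1-c_*)$ such that $|\nabla\phi|\gtrsim1/\delta$ wherever
$|\phi-c_*|\le c_0$. Put $v=\delta(\phi-c_*)/c_0$. Then $v>\delta$ near $\Gamma$, and
$v<0$ outside the support of $\phi$. On the band $0\le v\le\delta$,
\[
|\nabla v|\asymp1,\qquad|\nabla^2v|\lesssim1/\delta .
\]

\paragraph{The push.}
Take $\gamma$ from (\ref{eq:step}) with $L=2h$. Put
$\Psi(x,z)=(x,z+\gamma(v(x)))$ and $\rho=1/(1+\gamma'(v))$, and define
\[
\omega=\rho\,\Psi^*(dz-A'')=\rho\,(dz-A''\circ\Psi)+(1-\rho)\,dv .
\]
For $x$ near $\Gamma$ and $z>-h$, we have $A''\circ\Psi=0$ and $\omega=dz$. Thus $\omega$
extends smoothly to $U\times(-h,h)$. It is integrable, and equals $dz-A''$ where $x$ is
outside the support of $\phi$.

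The form $\omega$ is bounded, and $|\omega|\ge\rho$. Where $\rho<1$, the point $x$ is in
the band and $|\omega|\ge(1-\rho)|\nabla v|-\rho|A''\circ\Psi|$. Together these give
$|\omega|\gtrsim1$. Finally, $|\nabla\rho|\lesssim1/\delta$ by (\ref{eq:step}), and
$\rho|\nabla\Psi|\lesssim1$. Hence
\[
|\nabla\omega|\lesssim|\nabla A''|\circ\Psi+\delta^{-1}\mathbf 1_{\mathrm{supp}\,\phi}.
\]
Since $\Psi$ is a volume-preserving diffeomorphism,
$\int|\nabla\omega|^2\lesssim1/\delta$.

%%%%%%%%
\section{Proof of Theorem~\ref{thm:approx}}
\label{app:approx}

\paragraph{Tilting the hyperplanes.}
Let $e=(1,\dots,1)/\sqrt n$. Cover $\overline\Omega$ by finitely many closed cubes $Q$ of
a fixed grid. Take the grid so fine that, on each $Q$, the field $\nu$ is defined and
can be signed to satisfy $|\nu-\nu_Q|\le1/(24\sqrt n)$, where $\nu_Q$ is its value at the
center. Put $\tau_Q=1/2$ if $|\nu_Q\cdot e|<1/(6\sqrt n)$, and $\tau_Q=0$ otherwise.
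Define
\[
\Phi(y)=y+\tau_Q\,\mathrm{dist}(y,\partial Q)\,\nu_Q\qquad(y\in Q),
\]
and let $\Phi$ be the identity outside the cubes. The map $\Phi-\id$ is
$\frac12$-Lipschitz, so $\Phi$ is a bi-Lipschitz homeomorphism.

Each cube consists of $2n$ pyramids $V$ with apex at its center. On each of them $\Phi$
is affine, with $\nabla\Phi=I+\tau_Q\,\nu_Q\otimes m$, where $m$ is a signed coordinate
vector. Therefore
\[
\nu_Q\cdot(\nabla\Phi)^{-1}e=\nu_Q\cdot e-\frac{\tau_Q\,m\cdot e}{1+\tau_Q\,m\cdot\nu_Q}.
\]
When $\tau_Q=1/2$, the last fraction has modulus at least $1/(3\sqrt n)$. In both cases,
then, the left side has modulus at least $1/(6\sqrt n)$. Since
$|(\nabla\Phi)^{-1}e|\le2$, it follows that
$|\nu\cdot(\nabla\Phi)^{-1}e|\ge1/(12\sqrt n)$ on $V$. So the image of $\nu^\perp$ is
uniformly transverse to $e$ on every $\Phi(V)$.

Perturb $e$ slightly, keeping this property, so that it is parallel to no facet of any
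$\Phi(V)$. In the target, use orthonormal coordinates $(x,z)$ with $\partial_z=e$. On
$\Phi(V)$, the image of $\nu^\perp$ is then $\ker(dz-A^V)$, for a connection $A^V$ which
is smooth on a neighborhood of $\Phi(V)$. Choose a bounded open $U\subset\R^k$ containing
the projection of the closed unit neighborhood of $\bigcup_V\Phi(V)$.

\paragraph{Separating the pieces.}
Let $z=\ell_i(x)$, $i=1,\dots,M$, be the distinct hyperplanes containing the facets of
the polytopes $\Phi(V)$. They cut these polytopes into open cells $\Delta$. Distinct
cells have distinct index sets $I(\Delta)=\{i:z>\ell_i\text{ on }\Delta\}$. Fix $L$
larger than the diameter of $\bigcup_V\Phi(V)$, and put
$L_\Delta=\sum_{i\in I(\Delta)}2^iL$. The translates $\overline\Delta+L_\Delta e$ are
pairwise disjoint compact sets. Hence there is one smooth compactly supported connection
$A$ such that
\[
A(x,z+L_\Delta)=A^V(x,z)\qquad\text{whenever }(x,z)\in\Delta\subset\Phi(V).
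\]
Nothing chosen so far depends on $\delta$.

Apply Lemma~\ref{lem:flat} to $A$, obtaining $A'$ and $\Gamma$. Add to $\Gamma$ all
$x\in\overline U$ at which $|\ell_i(x)-\ell_j(x)|\le\delta$ for some $i\ne j$. The set
remains thin. Over $U\setminus\Gamma$, the slabs $0\le z-\ell_i(x)\le\delta$ are now
disjoint.

\paragraph{Reassembling the pieces.}
Let $\gamma_i$ be a step (\ref{eq:step}) of height $2^iL$, and define
\[
\Xi(x,z)=\Big(x,\ z+\sum_i\gamma_i\big(z-\ell_i(x)\big)\Big).
\]
This is a diffeomorphism of $\R^n$ with Jacobian at least $1$. Over $U\setminus\Gamma$,
the form $\Xi^*(dz-A')$ is a positive multiple of $dz-A''$ for a smooth flat connection
$A''$. Outside the slabs $A''=A'\circ\Xi$, while in the $i$th slab
\[
A''=(1-\rho_i)\,d\ell_i+\rho_i\,A'\circ\Xi,\qquad
\rho_i=\frac1{1+\gamma_i'(z-\ell_i)} .
\]
There $|\nabla\rho_i|\lesssim1/\delta$ and $\rho_i|\nabla\Xi|\lesssim1$. Thus
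\[
|A''|\lesssim1,\qquad
|\nabla A''|\lesssim|\nabla A'|\circ\Xi+\delta^{-1}\mathbf 1_{\rm slabs}.
\]
The slabs over $U$ have volume $\lesssim\delta$, so $\int|\nabla A''|^2\lesssim1/\delta$.
On a cell $\Delta$, outside the slabs, $\Xi$ is translation by $L_\Delta e$, and so
$A''-A^V=(A'-A)\circ\Xi$.

Choose $h$, independent of $\delta$, so large that $A''=0$ for $z\ge h$ and that
$U\times(-h,h)$ contains the unit neighborhood of $\bigcup_V\Phi(V)$.
Lemma~\ref{lem:push} gives a smooth integrable form $\omega$ on $U\times(-h,h)$ with
\begin{equation}
|\omega|\asymp1,\qquad\int|\nabla\omega|^2\lesssim\frac1\delta,\qquad
\sum_V\int_{\Phi(V)}|\omega-(dz-A^V)|^2\lesssim\delta .
\label{eq:omega}
\end{equation}
For the last bound, we use $\int|A'-A|^2\lesssim\delta$, together with the boundedness of
the integrand on the exceptional sets, whose volume is $\lesssim\delta$.

\paragraph{Returning to $\Omega$.}
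Let $\Phi_\delta$ be the convolution of $\Phi$ with a nonnegative radial mollifier
supported in the ball of radius $\delta$. Then $\Phi_\delta-\id$ is $\frac12$-Lipschitz.
Thus $\Phi_\delta$ is a diffeomorphism, and $\nabla\Phi_\delta$ and its inverse are
bounded by $2$. Let $W$ be the closed $\delta$-neighborhood of the facets of the
pyramids. It has volume $\lesssim\delta$. Outside $W$ we have $\Phi_\delta=\Phi$, and
$|\nabla^2\Phi_\delta|\lesssim\delta^{-1}\mathbf 1_W$.

The form $\omega_*=\Phi_\delta^*\omega$ is smooth and integrable on $\Omega$, with
$|\omega_*|\asymp1$. It defines a regular foliation $f$ with
$N_f=\omega_*/|\omega_*|$. We have
\[
|\nabla N_f|\lesssim|\nabla\omega|\circ\Phi_\delta+\delta^{-1}\mathbf 1_W ,
\]
so $B_f\lesssim1/\delta$ by (\ref{eq:omega}). On $V\setminus W$, the form
$\Phi^*(dz-A^V)$ is parallel to $\nu$, and hence
\[
\sin\vartheta_f\lesssim|\omega-(dz-A^V)|\circ\Phi .
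\]
Together with (\ref{eq:omega}) and $|W|\lesssim\delta$, this gives
$\int_\Omega\sin^2\vartheta_f\lesssim\delta$, which completes the proof.

%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{bb} S.~Balasuriya, E.~M.~Bollt, Globally optimal stretching foliations of
dynamical systems reveal the organizing skeleton of intensive instabilities,
arXiv:2101.10387 (2021).

\bibitem{farazmand} M.~Farazmand, G.~Haller, Attracting and repelling Lagrangian coherent
structures from a single computation, Chaos 23 (2013) 023101.

\bibitem{blazevski} D.~Blazevski, G.~Haller, Hyperbolic and elliptic transport barriers in
three-dimensional unsteady flows, Physica D 273--274 (2014) 46--62.

\bibitem{oettinger} D.~Oettinger, G.~Haller, An autonomous dynamical system captures all
LCSs in three-dimensional unsteady flows, Chaos 26 (2016) 103111.

\bibitem{li} M.~Li, B.~Kasz\'as, G.~Haller, Variational construction of tubular and
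toroidal streamsurfaces for flow visualization, arXiv:2307.00730 (2023).

\bibitem{syed} T.~A.~Syed, M.~Theveneau, B.~Wirth, R.~Choksi, K.~Siddiqi, Mean curvature
minimizing foliations of a vector field, arXiv:2611.23765 (2026).

\bibitem{alberti} G.~Alberti, A Lusin type theorem for gradients, J. Funct. Anal. 100
(1991) 110--118.

\bibitem{ggh} P.~Goldstein, Z.~Grochulska, P.~Haj{\l}asz, Constructing diffeomorphisms and
homeomorphisms with prescribed derivative, arXiv:2312.13078 (2023).

\bibitem{amm} G.~Alberti, A.~Massaccesi, A.~Merlo, Frobenius theorem and fine structure of
tangency sets to non-involutive distributions, arXiv:2506.03715 (2025).

\bibitem{wiegmink} G.~Wiegmink, Total bending of vector fields on Riemannian manifolds,
Math. Ann. 303 (1995) 325--344.

\bibitem{thurston74} W.~P.~Thurston, Foliations and groups of diffeomorphisms, Bull. Amer.
Math. Soc. 80 (1974) 304--307.

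\bibitem{thurston76} W.~P.~Thurston, Existence of codimension-one foliations, Ann. of
Math. 104 (1976) 249--268.

\bibitem{freedman} M.~Freedman, Controlled Mather--Thurston theorems, arXiv:2006.00374
(2020).

\bibitem{ff} H.~Federer, W.~H.~Fleming, Normal and integral currents, Ann. of Math. 72
(1960) 458--520.

\bibitem{gromov} M.~Gromov, Partial Differential Relations, Springer, 1986.

\bibitem{renn} S.~R.~Renn, T.~C.~Lubensky, Abrikosov dislocation lattice in a model of the
cholesteric-to-smectic-A transition, Phys. Rev. A 38 (1988) 2132--2147.

\bibitem{haller} G.~Haller, A variational theory of hyperbolic Lagrangian coherent
structures, Physica D 240 (2011) 574--598.

\bibitem{dombre} T.~Dombre, U.~Frisch, J.~M.~Greene, M.~H\'enon, A.~Mehr, A.~M.~Soward,
Chaotic streamlines in the ABC flows, J. Fluid Mech. 167 (1986) 353--391.

\bibitem{stein} E.~M.~Stein, Singular Integrals and Differentiability Properties of
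Functions, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
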